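\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\Span}{Span}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Zq}{\mathbb{Z}_{p^2}}

\newtheorem*{theo1}{Theorem 1}
\newtheorem*{theo2}{Theorem 2}
\newtheorem*{theo3}{Theorem 3}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{On the Cayley isomorphism property of elementary abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a \emph{CI-group} if any two isomorphic Cayley graphs over it are isomorphic via a group automorphism. An elementary abelian $p$-group is known to lose this property when its rank reaches $2p+3$. We prove that it does so much earlier: for every prime $p\geq 5$, the group $C_p^r$ is not a CI-group whenever $r\geq 10\lceil(\log_2p)^{1/3}\rceil+7$. For Mersenne primes, rank $O(\log\log p)$ suffices. Both bounds come from a general criterion: if the linear dependencies among some $N$ vectors over $\F$ cannot be lifted modulo $p^2$ with their supports preserved, then $C_p^{N+1}$ is not a CI-group.
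\end{abstract}

\maketitle

Let $G$ be a finite group and let $X=X^{-1}$ be a set of nonidentity elements of $G$. The \emph{Cayley graph} $\cay(G,X)$ has vertex set $G$ and edges $\{g,xg\}$, where $g\in G$ and $x\in X$. An automorphism of $G$ that takes $X$ to $X'$ is an isomorphism from $\cay(G,X)$ to $\cay(G,X')$. Such isomorphisms are called \emph{Cayley isomorphisms}. The group $G$ is a \emph{CI-group} if any two isomorphic Cayley graphs over $G$ are Cayley isomorphic. The same requirement for directed graphs defines \emph{DCI-groups}, and every DCI-group is a CI-group. We write $C_n$ for the cyclic group of order $n$.

A basic question in the isomorphism problem for Cayley graphs is how much of it is accounted for by Cayley isomorphisms. For example, Ryabov \cite{Ry} solved the problem for the groups $C_p\times C_{p^k}$, $p\in\{2,3\}$, by proving that their Schur rings are separable. In the hardest case of that proof, the required isomorphism turns out to be a Cayley isomorphism. The problem of determining the CI-groups was posed by Babai and Frankl \cite{BF}; see the survey \cite{Li}, and \cite{Pa} for recent work. Subgroups of CI-groups are CI-groups, and for $p\geq 5$ a Sylow $p$-subgroup of a CI-group is elementary abelian \cite{BF,Li}. Hence the classification depends on the number
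$$r(p)=\min\{r:\ C_p^r\ \text{is not a CI-group}\}.$$

Groups of rank at most $5$ are DCI-groups \cite{HM,FK}, so $r(p)\geq 6$. Nowitz \cite{No} showed that $r(2)\leq 6$. Muzychuk \cite{Mu} found examples for every odd $p$, of rank $2p-1+\binom{2p-1}{p}$. Spiga reduced the rank to $4p-2$ \cite{Sp1}, and to $8$ for $p=3$ \cite{Sp2}. The best general bound known to us is $r(p)\leq 2p+3$, due to Somlai \cite{So}. All these general bounds are at least linear in $p$. Our main result shows that $r(p)$ grows more slowly than $\log p$.

\begin{theo1}
Let $p\geq 5$ be a prime and $k=\lceil(\log_2p)^{1/3}\rceil$. Then $C_p^r$ is not a CI-group, and hence not a DCI-group, for every $r\geq 10k+7$.
\end{theo1}

This improves the bound $2p+3$ for all $p\geq 13$. For instance, together with the results for $p=2,3$ it shows that $C_p^{47}$ is not a CI-group for any prime $p<2^{64}$.

The proof rests on a connection between the CI-property and the arithmetic of vector configurations. Put $\Zq=\mathbb{Z}/p^2\mathbb{Z}$. We say that a sequence of vectors over $\F$ \emph{lifts} if it is the reduction of a sequence of vectors over $\Zq$ in such a way that each of its linear dependencies is the reduction of a dependency with the same support (the exact definition is in Section~1).

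\begin{theo2}
Let $p\geq 5$ be a prime. If some sequence of $N$ vectors over $\F$ does not lift, then $C_p^r$ is not a CI-group for every $r\geq N+1$.
\end{theo2}

To deduce Theorem~1, we construct $10k+6$ vectors whose dependencies record all $k^3$ binary digits of $p$ and force the equality $p=0$. Primes that have a short arithmetic description need fewer vectors.

\begin{theo3}
Let $p\geq 5$ be a prime. Suppose that an integer divisible by $p$ but not by $p^2$ can be computed from $1$ by $s$ additions, subtractions and multiplications, where intermediate results may be reused. Then $r(p)\leq 3s+7$. In particular, $r(p)\leq 6\log_2m+13$ if $p=2^m-1$.
\end{theo3}

The general shape of our examples is taken from \cite{Mu,Sp1,So}. As there, the connection sets are unions of cosets in a direct product $Q\times A$, and the isomorphism has the form $(u,a)\mapsto(u,a+\varphi(u))$ with $\varphi$ nonlinear. In those papers $\varphi$ is an explicit polynomial map. Here it is obtained from the carries that occur in the dependencies of an arbitrary configuration. Encoding arithmetic by incidences is a classical idea of von Staudt. It has been used to construct small matroids of prescribed characteristic \cite{Br} and geometric objects that do not lift modulo $p^2$ \cite{Va}, and the configuration for Theorem~3 is of this classical kind.

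Theorem~2 is proved in Sections~1--3, and Theorem~1 in Sections~4 and~5. Section~6 contains the proof of Theorem~3, and Section~7 gives consequences for arbitrary CI-groups and for Schur rings. Throughout, $p\geq 5$ is a prime and abelian groups are written additively.

\section{Configurations and their lifts}

A \emph{configuration} is a finite sequence $a_1,\ldots,a_N$ of vectors of $A=\F^e$. Zero and repeated vectors are allowed. A \emph{relation} is a vector $x\in\F^N$ such that $\sum_ix_ia_i=0$. The relations form a subspace $Q$ of $\F^N$.

A \emph{lift} of the configuration is a sequence $\hat a_1,\ldots,\hat a_N\in\Zq^e$ such that:

$1)$ $\hat a_i$ reduces to $a_i$ modulo $p$ for every $i$;

$2)$ every $x\in Q$ is the reduction of a vector $\hat x\in\Zq^N$ such that $\sum_i\hat x_i\hat a_i=0$ and $\hat x_i=0$ whenever $x_i=0$.

The configuration \emph{lifts} if it has a lift. This property does not depend on the choice of a basis of $A$. We will use two immediate consequences of the definition. A configuration that does not lift in $A$ does not lift in the subspace it spans. A configuration that does not lift still does not lift after further vectors are appended to it.

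\begin{lemm}\label{functional}
Let $\hat a_1,\ldots,\hat a_N$ be a lift and let $\lambda$ be a linear functional on $A$. Then $\lambda$ is the reduction of a linear functional $\hat\lambda$ on $\Zq^e$ such that $\hat\lambda(\hat a_i)=0$ whenever $\lambda(a_i)=0$.
\end{lemm}

\begin{proof}
Among the vectors $a_i$ annihilated by $\lambda$, choose a maximal linearly independent family $a_j$, $j\in J$. The vectors $\hat a_j$, $j\in J$, can be extended to a basis of $\Zq^e$. So $\lambda$ is the reduction of a functional $\hat\lambda$ that annihilates all of them.

Suppose that $i\notin J$ and $\lambda(a_i)=0$. There is a relation $x$ with $x_i=1$ whose support lies in $J\cup\{i\}$. The coordinate $\hat x_i$ is a unit, so $\hat a_i$ is a linear combination of the vectors $\hat a_j$, $j\in J$. Hence $\hat\lambda(\hat a_i)=0$.
\end{proof}

\begin{lemm}\label{small}
If the configuration spans $A$ and $d=\dim Q\leq 2$, then it lifts.
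\end{lemm}

\begin{proof}
Identify $Q$ with $\F^d$ and consider the functionals $\xi_i:x\mapsto x_i$ on $Q$. Choose preimages $\hat\xi_i$ among the functionals on $\Zq^d$ so that zero functionals have zero preimages and proportional nonzero functionals have proportional preimages. The map $(\hat\xi_1,\ldots,\hat\xi_N)$ embeds $\Zq^d$ in $\Zq^N$ as a direct summand $\hat Q$ that reduces to $Q$.

Since $d\leq 2$, the nonzero functionals $\xi_i$ vanishing at a given nonzero $x\in Q$ are proportional. Therefore $x$ has a preimage in $\hat Q$ with the same zero coordinates. The module $\Zq^N/\hat Q$ is free and reduces to $\F^N/Q\cong A$. The images of the standard basis vectors in this module form a lift.
\end{proof}

\section{Carries}

In this section $a_1,\ldots,a_N$ is a configuration in $A=\F^e$ with space of relations $Q$. For $x\in Q$ put
$$A_x=\Span\{a_i:\ x_i\neq 0\}.$$
For $t\in\F$ denote by $[t]$ its representative in $\{0,\ldots,p-1\}$. Choose arbitrary preimages $\tilde a_i\in\Zq^e$ of the vectors $a_i$.

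Multiplication by $p$ is an isomorphism from $A$ onto $p\Zq^e$. If $x\in Q$, then $\sum_i[x_i]\tilde a_i$ belongs to $p\Zq^e$. So we can define a map $\varphi:Q\rightarrow A$ by
$$p\,\varphi(x)=\sum_{i=1}^N[x_i]\,\tilde a_i.\eqno(1)$$
Clearly $\varphi(0)=0$.

\begin{lemm}\label{carry}
For all $u,x\in Q$ we have $\varphi(u+x)-\varphi(u)\in\varphi(x)+A_x$.
\end{lemm}

\begin{proof}
Write $[u_i]+[x_i]-[u_i+x_i]=p\varepsilon_i$, where $\varepsilon_i\in\{0,1\}$. By $(1)$,
$$\varphi(u)+\varphi(x)-\varphi(u+x)=\sum_i\varepsilon_ia_i.$$
If $x_i=0$ then $\varepsilon_i=0$. So the right-hand side lies in $A_x$.
\end{proof}

Every linear map $\Phi$ with $\Phi(x)\in\varphi(x)+A_x$ for all $x$ would have the same property. The next lemma shows that the existence of such a map is a strong condition.

\begin{lemm}\label{linear}
Suppose that there is a linear map $\Phi:Q\rightarrow A$ such that $\Phi(x)\in\varphi(x)+A_x$ for every $x\in Q$. Then the configuration lifts.
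\end{lemm}

\begin{proof}
Extend $\Phi$ linearly to $\F^N$, so that $\Phi(x)=\sum_ix_ic_i$ for some $c_i\in A$. Put $\hat a_i=\tilde a_i-pc_i$.

Let $x\in Q$. By the assumption, $\varphi(x)-\Phi(x)=\sum_iy_ia_i$ for some $y_i\in\F$ such that $y_i=0$ whenever $x_i=0$. Using $(1)$ we obtain
$$\sum_i[x_i]\,\hat a_i=p\,(\varphi(x)-\Phi(x))=\sum_ip[y_i]\,\hat a_i.$$
Thus the vector with coordinates $\hat x_i=[x_i]-p[y_i]$ satisfies Condition~2 in the definition of a lift.
\end{proof}

\section{Proof of Theorem 2}

Lemmas~\ref{carry} and~\ref{linear} already produce two isomorphic edge-colored Cayley graphs over $Q\times A$. We use one more coordinate and the following lemma to remove the colors.

\begin{lemm}\label{asym}
If $d\geq 3$, then $\F^d$ has a subset that is not preserved by any nonidentity affine permutation.
\end{lemm}

\begin{proof}
A nonidentity affine permutation has at most $p^{d-1}$ fixed points, and so at most $(p^d+p^{d-1})/2$ cycles. Hence the proportion of subsets that it preserves is at most
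$$2^{-(p^d-p^{d-1})/2}\leq 2^{-2p^{d-1}}.$$
The number of affine permutations is less than $p^{d^2+d}$. Since $\log_2p<p/2$ and $d^2+d\leq 4p^{d-2}$, this number is less than $2^{2p^{d-1}}$. The lemma follows.
\end{proof}

Let $a_1,\ldots,a_N$ be a configuration that does not lift. By appending zero vectors we may assume that $r=N+1$. We may also assume that the configuration spans $A$. Then $A\neq 0$, and $\dim Q\geq 3$ by Lemma~\ref{small}. Put
$$G=Q\times A\times\F,\qquad H=Q\times A\times\{0\}.$$
Since $\dim Q+\dim A=N$, we have $G\cong C_p^{r}$. We identify $A$ with the subgroup $\{0\}\times A\times\{0\}$.

Let $S\subseteq Q$ be a set given by Lemma~\ref{asym}. It is nonempty. Put $T=\{x\in Q:A_x\neq A\}$ and
\begin{align*}
Y&=\{(x,a,0):\ x\in T,\ a\in A_x\},\\
Y'&=\{(x,a,0):\ x\in T,\ a\in\varphi(x)+A_x\},\\
Z_1&=S\times A\times\{1\},\qquad Z=Z_1\cup(-Z_1).
\end{align*}
The connection sets of our graphs are
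$$X=(H\setminus Y)\cup Z,\qquad X'=(H\setminus Y')\cup Z.$$
Both $Y$ and $Y'$ contain $0$, so neither $X$ nor $X'$ does. We have $A_{-x}=A_x$, and Lemma~\ref{carry} with $u=-x$ gives $-\varphi(-x)\in\varphi(x)+A_x$. Therefore $X=-X$ and $X'=-X'$.

\begin{lemm}\label{iso}
The bijection $f:(u,a,z)\mapsto(u,a+\varphi(u),z)$ is an isomorphism from $\cay(G,X)$ to $\cay(G,X')$.
\end{lemm}

\begin{proof}
Let $v,w\in G$, let $u$ be the first coordinate of $v$, and let $w=(x,a,z)$. Then
$$w':=f(v+w)-f(v)=(x,\ a+\varphi(u+x)-\varphi(u),\ z).$$
Membership in $H$ and in $Z$ does not depend on the second coordinate. By Lemma~\ref{carry}, $w\in Y$ if and only if $w'\in Y'$. So $w\in X$ if and only if $w'\in X'$.
\end{proof}

\begin{lemm}\label{noncay}
No automorphism of $G$ takes $X$ to $X'$.
\end{lemm}

\begin{proof}
Suppose that $L\in\aut(G)$ and $L(X)=X'$.

We first show that $L(H)=H$. Since $A_x\neq A$ for $x\in T$, we have $|Y|=|Y'|\leq|H|/p$. So $H$ contains at least $(p-1)|H|/p\geq 4|H|/p$ elements of $X$. On the other hand, $X$ lies in the union of three cosets of $H$, and every subgroup of index $p$ other than $H$ meets each coset of $H$ in $|H|/p$ elements. Such a subgroup therefore contains at most $3|H|/p$ elements of $X$. The same estimates hold for $X'$. Thus $L(H)=H$, and consequently
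$$L(Y)=Y',\qquad L(Z)=Z.$$

The second equality implies that $L$ acts on $G/H$ as multiplication by $\pm1$. Since $X=-X$, we may replace $L$ by $-L$ and assume that $L(Z_1)=Z_1$. No nonzero translation of $Q$ preserves $S$, so
$$A=\{v\in G:\ Z_1+v=Z_1\}.$$
Hence $L(A)=A$. Now $L$ acts on $G/A=Q\times\F$ and induces an affine permutation of $Q\times\{1\}$ that preserves $S\times\{1\}$. This permutation is the identity by the choice of $S$. So is its linear part, which is the action of $L$ on $H/A=Q$. Therefore there is a linear map $\Phi:Q\rightarrow A$ such that
$$L(x,0,0)=(x,\Phi(x),0)\quad\text{for all } x\in Q.$$

If $x\in T$, then $(x,0,0)\in Y$, and $L(Y)=Y'$ gives $\Phi(x)\in\varphi(x)+A_x$. If $x\notin T$, the same inclusion holds because $A_x=A$. By Lemma~\ref{linear} the configuration lifts, a contradiction.
\end{proof}

Lemmas~\ref{iso} and~\ref{noncay} show that $G$ is not a CI-group. This proves Theorem~2.

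\section{Rigid vectors and functionals}

In this section we describe a method for proving that a configuration does not lift.

Let $E$ be a free abelian group of rank $n$ with a basis $\mathcal{B}$, and fix $h\in\mathcal{B}$. Denote the dual basis by $\{b^*:b\in\mathcal{B}\}$. By a \emph{functional} we mean a homomorphism $E\rightarrow\mathbb{Z}$ that is nonzero modulo $p$. The \emph{frame} consists of the following $2n-1$ vectors:
$$b\quad(b\in\mathcal{B}),\qquad b-h\quad(b\in\mathcal{B}\setminus\{h\}).$$
Let $\mathcal{C}$ be a finite set of vectors of $E$ that are nonzero modulo $p$, and let $\mathcal{C}$ contain the frame. Suppose that the reduction of $\mathcal{C}$ modulo $p$ has a lift $\hat a\in E/p^2E$, $a\in\mathcal{C}$. We call a vector $a\in\mathcal{C}$ \emph{rigid} if $\hat a$ is a unit multiple of $a$ modulo $p^2$.

\begin{lemm}\label{frame}
The lift can be chosen so that all vectors of the frame are rigid.
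\end{lemm}

\begin{proof}
An automorphism of $E/p^2E$ that is the identity modulo $p$ takes lifts to lifts. The vectors $\hat b$, $b\in\mathcal{B}$, form a basis of $E/p^2E$ congruent to $\mathcal{B}$ modulo $p$. So we may assume that $\hat b=b$ for all $b\in\mathcal{B}$.

Let $b\neq h$. Lifting the relation between $b-h$, $b$ and $h$, we find that $\widehat{b-h}=\alpha_bb-\beta_bh$, where $\alpha_b\equiv\beta_b\equiv 1\pmod p$. It remains to apply the automorphism that fixes $h$ and multiplies every other $b\in\mathcal{B}$ by $\beta_b/\alpha_b$.
\end{proof}

Fix such a lift. For each functional $\lambda$, use Lemma~\ref{functional} to choose a $\Zq$-linear map $\hat\lambda:E/p^2E\rightarrow\Zq$, congruent to $\lambda$ modulo $p$, such that
$$\hat\lambda(\hat a)=0\quad\text{whenever } a\in\mathcal{C}\text{ and }\lambda(a)\equiv 0\pmod p.\eqno(2)$$
We call $\lambda$ \emph{rigid} if $\hat\lambda$ is a unit multiple of $\lambda$ modulo $p^2$. Below, \emph{independent} means linearly independent modulo $p$, whereas \emph{annihilates} means that the value is $0$ in $\mathbb{Z}$.

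\begin{lemm}\label{rules}
The following statements hold:

$1)$ a functional that annihilates $n-1$ independent rigid vectors is rigid$;$

$2)$ a vector of $\mathcal{C}$ that is annihilated by $n-1$ independent rigid functionals is rigid$;$

$3)$ if $\lambda$ and $a$ are rigid and $p$ divides $\lambda(a)$, then $p^2$ divides $\lambda(a)$.
\end{lemm}

\begin{proof}
In Statement~1 the given vectors span a free direct summand of rank $n-1$ in $E/p^2E$. Its annihilator is free of rank one. This annihilator contains $\lambda$ modulo $p^2$ by the assumption, and it contains $\hat\lambda$ by $(2)$ and the rigidity of the vectors. Both maps are nonzero modulo $p$, so they differ by a unit factor.

Statement~2 is proved in the same way, with the roles of vectors and functionals exchanged. Statement~3 follows from $(2)$, because $\hat\lambda(\hat a)$ is a unit multiple of $\lambda(a)$ modulo $p^2$.
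\end{proof}

\begin{lemm}\label{zeroone}
The functionals $b^*$, $b\in\mathcal{B}$, are rigid. So is every functional $\lambda$ such that $\lambda(h)=1$ and $\lambda(b)\in\{0,1\}$ for all $b\in\mathcal{B}$.
\end{lemm}

\begin{proof}
The functional $b^*$ annihilates the other $n-1$ basis vectors. For each $b\neq h$, the functional $\lambda$ annihilates $b$ or $b-h$. In both cases Lemma~\ref{rules} applies.
\end{proof}

\section{Proof of Theorem 1}

Let $k=\lceil(\log_2p)^{1/3}\rceil$, $m=2^k$ and $q=m^k$. Then $p<2^{k^3}=q^k$. Expanding $p$ in base $q$, and each of its digits in base $m$, we get
$$p=\sum_{i=1}^kn_iq^{k-i},\qquad n_i=\sum_{j=0}^{k-1}c_{ij}m^j,\qquad 0\leq c_{ij}<m.\eqno(3)$$

Let $E$ have rank $n=4k+3$ and the ordered basis
$$h,\ u,\ f'_0,f_0,\ f'_1,f_1,\ \ldots,\ f'_{k-1},f_{k-1},\ \ e_0,\ldots,e_k,\ \ o_1,\ldots,o_k.$$
We call $u$, $f_s$, $f'_s$ the \emph{auxiliary} basis vectors, and $e_j$, $o_i$ the \emph{main} ones. Put $o_0=0$ and
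$$\tau=u+\sum_{s=0}^{k-1}2^s(f_s-f'_s).$$
Let $\mathcal{C}$ consist of the frame and the vectors
\begin{align*}
d_j&=\tau+e_j-me_{j-1}&&(1\leq j\leq k),\\
t&=e_k-qh,\\
w_i&=\tau+e_k+o_i-qo_{i-1}-\sum_{j=0}^{k-1}c_{ij}e_j&&(1\leq i\leq k).
\end{align*}
Then $|\mathcal{C}|=(8k+5)+(2k+1)=10k+6$. By Theorem~2, it suffices to prove that the reduction of $\mathcal{C}$ modulo $p$ does not lift. Assume that it does, and use the terminology of Section~4.

Each family of vectors or functionals to which we apply Lemma~\ref{rules} below is triangular with respect to the ordered basis. That is, the last nonzero coordinates of its members are in distinct positions and are prime to $p$. Hence each of these families is independent.

\begin{lemm}\label{digits}
Let $a=\tau+\sum_bc_bb$, where $b$ runs over the main basis vectors and $c_b\in\mathbb{Z}$. Let $b$ be either an auxiliary basis vector other than $u$, or a main basis vector with $-m\leq c_b<m$. Then $a$ is annihilated by a rigid functional of the form
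$$\lambda_b=h^*+b^*+\sum_{v\in I}v^*,$$
where $I$ is a set of auxiliary basis vectors preceding $b$.
\end{lemm}

\begin{proof}
Every functional of this form is rigid by Lemma~\ref{zeroone}. Since $h^*(a)=0$, we only need a set $I$ such that the coordinates of $a$ in the positions $I\cup\{b\}$ sum to zero. For $b=f'_s$ take $I=\{u,f_0,\ldots,f_{s-1}\}$, and for $b=f_s$ take $I=\{f'_s\}$.

Let $b$ be a main vector. If $0\leq c_b<m$, take the vectors $f'_s$ that correspond to the binary digits of $c_b$ equal to $1$. If $-m<c_b<0$, take the vectors $f_s$ that correspond in the same way to $-c_b$. If $c_b=-m$, take $I=\{u,f_0,\ldots,f_{k-1}\}$.
\end{proof}

\begin{lemm}\label{dj}
The vectors $d_1,\ldots,d_k$ and $w_1$ are rigid.
\end{lemm}

\begin{proof}
All main coordinates of these vectors lie in the interval $[-m,m)$. So each of them is annihilated by $h^*$ and by the $n-2$ functionals $\lambda_b$, $b\notin\{h,u\}$, given by Lemma~\ref{digits}. Now apply Lemma~\ref{rules}.
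\end{proof}

\begin{lemm}\label{t}
The vector $t$ is rigid.
\end{lemm}

\begin{proof}
Consider the functional
$$\mu=h^*+\sum_{j=0}^km^je_j^*.$$
It annihilates the $2k+1$ auxiliary basis vectors, the vectors $e_0-h,d_1,\ldots,d_k$, and the vectors $o_1,\ldots,o_k$. These are $4k+2=n-1$ rigid vectors, so $\mu$ is rigid. Since $m^k=q$, the vector $t$ is annihilated by $\mu$. It is also annihilated by the $n-2$ functionals $b^*$ with $b\notin\{h,e_k\}$. Hence $t$ is rigid.
\end{proof}

\begin{lemm}\label{wi}
The vectors $w_2,\ldots,w_k$ are rigid.
\end{lemm}

\begin{proof}
Let $2\leq i\leq k$. The functional
$$\nu_i=h^*+qe_k^*+o_{i-1}^*$$
annihilates $t$, $o_{i-1}-h$, and the $n-3$ basis vectors other than $h,e_k,o_{i-1}$. So it is rigid by Lemmas~\ref{t} and~\ref{rules}. Moreover, $\nu_i(w_i)=q-q=0$.

All main coordinates of $w_i$, except the one at $o_{i-1}$, lie in $[-m,m)$. Thus $w_i$ is annihilated by $h^*$, by $\nu_i$, and by the $n-3$ functionals $\lambda_b$, $b\notin\{h,u,o_{i-1}\}$, given by Lemma~\ref{digits}. Hence $w_i$ is rigid.
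\end{proof}

Define integers $p_0=0$ and $p_i=qp_{i-1}+n_i$ for $1\leq i\leq k$. Then $p_k=p$ by $(3)$. Consider the functional
$$\Lambda=h^*+\sum_{j=0}^{k-1}m^je_j^*+\sum_{i=1}^kp_io_i^*.$$
It vanishes at $\tau$ and at $e_k$, so
$$\Lambda(w_i)=p_i-qp_{i-1}-n_i=0\qquad(1\leq i\leq k).$$
Therefore $\Lambda$ annihilates the $2k+1$ auxiliary basis vectors and the vectors
$$e_0-h,\quad d_1,\ldots,d_{k-1},\quad e_k,\quad w_1,\ldots,w_k.$$
Altogether these are $4k+2=n-1$ vectors. They are rigid by Lemmas~\ref{frame}, \ref{dj} and~\ref{wi}, so $\Lambda$ is rigid.

However, $o_k$ is rigid and $\Lambda(o_k)=p$. This contradicts Statement~3 of Lemma~\ref{rules} and completes the proof of Theorem~1.

\section{Proof of Theorem 3}

Let $E$ have the basis $h,g,g'$. We write a functional $\lambda$ as the triple $(\lambda(h),\lambda(g),\lambda(g'))$. For an integer $a$ put
$$t(a)=g-ah,\qquad t'(a)=g'-ah.$$
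Let $\mathcal{C}$ consist of the five vectors of the frame, the vector $g'-g$, and at most three further vectors for each step of the given computation. If the step produces $c$ from $a$ and $b$, these vectors are $t(c)$, $t'(c)$ and
$$y=\begin{cases}g'-ag&\text{if } c=ab,\\ g'-g-ah&\text{if } c=b\pm a.\end{cases}$$
Then $|\mathcal{C}|\leq 3s+6$. Assume that the reduction of $\mathcal{C}$ modulo $p$ lifts. We apply Lemma~\ref{rules} with $n=3$. Each pair of vectors or functionals used below is independent, whatever the residues of $a$ and $b$ are.

The vector $g'-g$ is rigid, since it is annihilated by $(1,0,0)$ and $(1,1,1)$. If one of the vectors $t(c),t'(c)\in\mathcal{C}$ is rigid, then so is the other. Indeed, the functional $(1,c,c)$ annihilates both of them and $g'-g$, so it is rigid. In addition, $t(c)$ is annihilated by $(0,0,1)$ and $t'(c)$ by $(0,1,0)$.

We show by induction that $t(c)$ and $t'(c)$ are rigid for every computed integer $c$. For $c=1$ they belong to the frame. Suppose that the claim holds for $a$ and $b$.

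Let $c=ab$. The functional $(1,1,a)$ annihilates $g-h$ and $t'(a)$, so it is rigid. Together with $(1,0,0)$ it shows that $y$ is rigid. The functional $(1,b,ab)$ annihilates $t(b)$ and $y$, so it is rigid. Together with $(0,1,0)$ it shows that $t'(ab)$ is rigid.

Let $c=b\pm a$. The functional $(0,1,1)$ annihilates $h$ and $g'-g$, and the functional $(1,0,a)$ annihilates $g$ and $t'(a)$. So both are rigid, and hence $y$ is rigid. If $c=b+a$, then $(1,b,c)$ annihilates $t(b)$ and $y$, and together with $(0,1,0)$ it shows that $t'(c)$ is rigid. If $c=b-a$, then $(1,c,b)$ annihilates $t'(b)$ and $y$, and together with $(0,0,1)$ it shows that $t(c)$ is rigid.

Now let $c$ be the computed integer that is divisible by $p$ but not by $p^2$. The equality $h^*(t(c))=-c$ contradicts Statement~3 of Lemma~\ref{rules}. Thus the configuration does not lift, and $r(p)\leq 3s+7$ by Theorem~2.

Finally, $2^m-1$ can be computed by one addition, at most $2\log_2m$ multiplications, and one subtraction. This gives the last statement of Theorem~3.

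\section{CI-groups and Schur rings}

As before, let $k=\lceil(\log_2p)^{1/3}\rceil$. Subgroups of a CI-group are CI-groups, and its Sylow $p$-subgroups are elementary abelian for $p\geq 5$ \cite{BF,Li}. So Theorem~1 restricts all CI-groups.

\begin{prop}
A Sylow $p$-subgroup of a CI-group has order at most $p^{10k+6}$.
\end{prop}

The next statement uses the terminology of \cite{Ry}. It shows that over abelian $p$-groups of very small rank, an algebraic isomorphism may be induced by a combinatorial isomorphism without being induced by a Cayley isomorphism.

\begin{prop}
Let $r\geq 10k+7$. There are Schur rings $\mathcal{A}$ and $\mathcal{A}'$ over $C_p^r$ and an algebraic isomorphism $\mathcal{A}\rightarrow\mathcal{A}'$ that is induced by a combinatorial isomorphism but by no Cayley isomorphism.
\end{prop}

\begin{proof}
Take $G$, $X$, $X'$ and $f$ from Section~3, for the configuration of Section~5 with zero vectors appended. By Schur's theorem, the orbits of the stabilizer of $0$ in $\aut(\cay(G,X))$ are the basic sets of a Schur ring $\mathcal{A}$. Define $\mathcal{A}'$ in the same way from $X'$.

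The bijection $f$ fixes $0$ and conjugates one automorphism group to the other. So it is a combinatorial isomorphism from $\mathcal{A}$ to $\mathcal{A}'$. The set $X$ is a union of basic sets, and the algebraic isomorphism induced by $f$ takes it to $X'$. By Lemma~\ref{noncay}, no Cayley isomorphism does this.
\end{proof}

We do not determine $r(p)$, and our arguments give no lower bound for it. There is, however, a reason why the exponent $1/3$ appears. Nelson \cite{Ne} proved that there are only $2^{O(N^3)}$ representable matroids on $N$ elements. So the pattern of dependencies among $N$ vectors carries $O(N^3)$ bits, and the configuration of Section~5 attains this order. This leads us to ask whether $r(p)=(\log p)^{1/3+o(1)}$ for almost all primes $p$. By Theorem~3, such an estimate can hold for all primes only if there are finitely many Mersenne primes.

\end{document}
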